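\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large harmonic functions and the Dini condition]{The Dini condition for large harmonic functions of fully nonlinear fractional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\I$ be a uniformly elliptic Bellman--Isaacs operator built from symmetric $2s$-stable kernels. D\'avila, Quaas and Topp proved that, in a bounded $C^2$ domain, the equation $\I u=0$ with zero exterior condition has a unique solution such that $\mathrm{dist}(\cdot,\partial\Omega)^{1-s}u$ takes prescribed continuous boundary values. We show that this holds for all such operators in all $C^{1,\omega}$ domains if and only if
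$$
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
$$
For every other modulus, both existence and uniqueness fail for the Pucci operator in some $C^{1,\omega}$ domain. We also find the optimal H\"older rate at which the boundary values are attained in $C^{1,\alpha}$ domains. Its exponent is $\min\{\alpha,\alpha(1+2s)/(1+\alpha)\}$.
\end{abstract}

\maketitle

\section{Introduction.}

Let $N\ge2$ and $s\in(0,1)$, let $\Omega\subset\R^N$ be a bounded domain, and write $d=\mathrm{dist}(\cdot,\partial\Omega)$. This paper determines how much smoothness of $\partial\Omega$ is needed to prescribe the boundary blow-up of harmonic functions of fully nonlinear operators of order $2s$.

A function that vanishes outside $\Omega$ can be harmonic for the fractional Laplacian in $\Omega$ without being trivial. The basic example is $(1-|x|^2)_+^{s-1}$ in the unit ball. The Dirichlet problem in which the boundary values of $d^{1-s}u$ are given was introduced by Abatangelo~\cite{Aba}, through Green and Martin kernels, and by Grubb~\cite{Grubb}, through pseudodifferential methods. Both approaches are linear.

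To describe the nonlinear problem, fix $0<\gamma\le\Gamma$. Let $\K$ be the class of kernels $K(z)=a(z/|z|)|z|^{-N-2s}$ with $a$ even, measurable and $\gamma\le a\le\Gamma$. We set
$$
L_Ku(x)=\frac12\int_{\R^N}\big(u(x+z)+u(x-z)-2u(x)\big)K(z)\,dz
$$
and consider the operators
\begin{equation}\label{op}
\I u=\inf_{i\in I}\sup_{j\in J}L_{K_{ij}}u,\qquad K_{ij}\in\K .
\end{equation}
They include the Pucci operators $\M^+=\sup_{K\in\K}L_K$ and $\M^-=\inf_{K\in\K}L_K$. For $h\in C(\partial\Omega)$, the problem reads
\begin{equation}\label{eq}
\left\{\begin{array}{rll}
\I u&=0&\mbox{in }\Omega,\\
u&=0&\mbox{in }\Omega^c,\\
\lim\limits_{\Omega\ni x\to x_0}d^{1-s}(x)u(x)&=h(x_0)&\mbox{for }x_0\in\partial\Omega .
\end{array}\right.
\end{equation}

D\'avila, Quaas and Topp~\cite[Theorem 1.1]{DQT} proved that \eqref{eq} has a unique viscosity solution when $\partial\Omega$ is $C^2$, and that the limit is attained with some uniform modulus. For linear operators, Ros-Oton and Weidner~\cite{RW} obtained a maximum principle in $C^{1,\alpha}$ domains. They also proved Schauder estimates for $d^{1-s}u$ when the kernel is smooth enough and the domain is at least $C^{2,\alpha}$. Del Pezzo and Quaas~\cite{DPQ} have recently treated the fractional $p$-Laplacian in $C^2$ domains. Dini conditions appear in the linear theory of bounded solutions, which behave like $d^s$; see Grube~\cite{Grube} and Grube and Ros-Oton~\cite{GR}.

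By a \emph{modulus} we mean a bounded, continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes at $0$. The letter $\omega$ always denotes a modulus with $0\not\equiv\omega\le1$. A bounded $C^1$ domain is \emph{of class $C^{1,\omega}$} if its inner unit normal satisfies $|\nu(x)-\nu(y)|\le C\omega(|x-y|)$. The Dini condition is
\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
Our estimates involve the modulus
$$
\omega^*(r)=\int_1^\infty\min\big\{\tau\omega(r\tau),\,(\tau\omega(r\tau))^s\big\}\frac{d\tau}{\tau^{2+2s}},
$$
which satisfies \eqref{dini} whenever $\omega$ does. The first result is the following.

\begin{teo}\label{teo1}
Assume \eqref{dini}. Let $\Omega$ be of class $C^{1,\omega}$ and let $\I$ be as in \eqref{op}. Then \eqref{eq} has a unique viscosity solution $u$ for each $h\in C(\partial\Omega)$.

If $m$ is a modulus of continuity for $h$, then for $x\in\Omega$, $x_0\in\partial\Omega$ and $t=|x-x_0|$,
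\begin{equation}\label{rate}
\begin{split}
|d^{1-s}(x)u(x)-h(x_0)|\le{}& Ct\int_t^\infty\frac{m(\tau)}{\tau^2}\,d\tau\\
&+C\|h\|_\infty\int_0^1\min\{\tau,d(x)\}\frac{\omega^*(\tau)}{\tau^2}\,d\tau ,
\end{split}
\end{equation}
where $C$ depends only on $N,s,\gamma,\Gamma,\omega$ and $\Omega$.
\end{teo}

As in~\cite{DQT}, we use Perron's method with a pair of barriers for each boundary point. We compare a regularized distance $\rho$ with its tangent affine function, as Ros-Oton and Serra do in~\cite{RS1}. We correct the error by a one-dimensional profile adapted to $\omega$, an idea used in~\cite{Grube}. The new difficulty is that moving the boundary by $\eps$ changes $\rho_+^{s-1}$ by about $\eps^s$ in $L^1$. A direct estimate would therefore require $\omega^s$ to be Dini. We recover the first power of $\omega$ by integrating by parts along rays, which needs no regularity of $a$.

The second result says that \eqref{dini} cannot be weakened at all, either for existence or for uniqueness.

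\begin{teo}\label{teo2}
Let $\gamma<\Gamma$ and assume that \eqref{dini} fails. There is a domain $\Omega$ of class $C^{1,\omega}$ such that, for $\I=\M^+$:
\begin{itemize}
\item[(i)] problem \eqref{eq} with $h\equiv0$ has a solution that is positive in $\Omega$;
\item[(ii)] problem \eqref{eq} has no solution if $h>0$ on $\partial\Omega$.
\end{itemize}
\end{teo}

Here $\Gamma/\gamma$ may be arbitrarily close to $1$. The boundary that we construct oscillates at all scales, and a suitable choice of kernel gains a factor of about $1+c\,\omega(r)$ at scale $r$. Accumulating a nonlinear gain along a lacunary series is an idea of Wolff~\cite{Wolff}. The normal keeps the modulus $\omega$ thanks to a recursion inspired by inner functions with small hyperbolic derivative~\cite{AAN,Smith}. This produces a subsolution of size $o(d^{s-1})$, and a fixed point argument then gives a solution. The freedom to choose the kernel is essential: we do not claim that \eqref{dini} is necessary for a single linear operator.

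The third result concerns the sharpness of \eqref{rate}.

\begin{teo}\label{teo3}
Let $\alpha\in(0,1]$ and $\kappa=\alpha\min\{1,\frac{1+2s}{1+\alpha}\}$.
\begin{itemize}
\item[(i)] If $\Omega$ is $C^{1,\alpha}$ and $h\in C^{0,\kappa}(\partial\Omega)$, the solution of \eqref{eq} satisfies
$$
|d^{1-s}(x)u(x)-h(x_0)|\le C|x-x_0|^\kappa ,
$$
with an extra factor $1+|\log|x-x_0||$ for each of the equalities $\alpha=2s$ and $\kappa=1$ that holds.
\item[(ii)] Let $\gamma<\Gamma$. There are a $C^{1,\alpha}$ domain, smooth if $\alpha=1$, and an operator \eqref{op} whose solution with $h\equiv1$ does not satisfy $d^{1-s}u-1=O(d^\beta)$ for any $\beta>\kappa$.
\end{itemize}
\end{teo}

Thus, for $s<1/2$, the best exponent is $s+1/2$ even for smooth domains and constant data.

\medskip

Section~\ref{secbasic} fixes the notation, and Section~\ref{secperron} collects the tools from viscosity theory. The barriers are built in Section~\ref{secbar} and give Theorem~\ref{teo1} in Section~\ref{sec1}. Section~\ref{secsub} constructs the subsolution used in Section~\ref{sec2} to prove Theorem~\ref{teo2}. Theorem~\ref{teo3} is proved in Section~\ref{sec3}.

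\section{Notation and notion of solution.}\label{secbasic}

We put $\tau_+^p=0$ for $\tau\le0$, also when $p<0$. The space $L^1_s$ consists of the functions that are integrable against $(1+|x|)^{-N-2s}dx$.

\begin{defi}
Let $D$ be open and $f\in C(D)$. Let $u\in L^1_s$ be locally bounded and upper semicontinuous in $D$. We say that $\I u\ge f$ in $D$ if the following holds. Whenever $\varphi\in C^2$ touches $u$ from above at $x$ in a ball $B_r(x)\subset D$, the function $\tilde\varphi$ equal to $\varphi$ in the ball and to $u$ elsewhere satisfies $\I\tilde\varphi(x)\ge f(x)$.

A subsolution of \eqref{eq} satisfies $\I u\ge0$ in $\Omega$, $u\le0$ in $\Omega^c$, and $\limsup d^{1-s}u\le h$ at each boundary point. Supersolutions are defined symmetrically, and a solution is both.
\end{defi}

This is the notion used in~\cite{DQT}. If $U\in L^1_s$ is locally semiconcave in $D$, then $L_KU(x)\in[-\infty,\infty)$ is defined for all $x\in D$, and a pointwise inequality $\M^+U\le f$ implies the viscosity one. Our barriers are of this type.

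For every $K$ and every affine function $\ell$ we have
\begin{equation}\label{flat}
L_K\ell_+^s=L_K\ell_+^{s-1}=0\quad\mbox{in }\{\ell>0\}.
\end{equation}
The first identity is~\cite[Lemma 2.6.2]{FR}, and the second is its derivative. Both also hold in dimension one.

Concavity gives $\omega(t)\le\omega(r)\max\{1,t/r\}$. The auxiliary modulus
$$
\sigma(r)=\int_1^\infty\omega(r\tau)\tau^{-1-s}d\tau=r^s\int_r^\infty\omega(t)t^{-1-s}dt
$$
satisfies
\begin{equation}\label{sigma}
c\,\omega\le\omega^*\le\sigma,\qquad r\sigma'(r)\le s\sigma(r),\qquad
\int_a^b\frac{\sigma(t)}t\,dt\le C+C\int_a^b\frac{\omega(t)}t\,dt .
\end{equation}
For the last inequality, use $\int_{a\tau}^{b\tau}\omega\,dt/t\le\int_a^b\omega\,dt/t+\log\tau$.

Let $\Omega$ be of class $C^{1,\omega}$. Take the Whitney extension~\cite[Chapter VI]{Stein} of the jet $(0,\nu)$ on $\partial\Omega$, and modify it away from $\partial\Omega$. This gives a bounded Lipschitz function $\rho\in C^1(\R^N)\cap C^2(\Omega)$ with $\Omega=\{\rho>0\}$, $D\rho=\nu$ on $\partial\Omega$, and $|D\rho(x)-D\rho(y)|\le C\omega(|x-y|)$ in $\R^N$. In $\Omega$ it is comparable to $d$ and satisfies
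\begin{equation}\label{rho}
|\rho/d-1|+d\,|D^2\rho|\le C\omega(d).
\end{equation}
Since $|B_t(x)\cap\{0<\rho<b\}|\le Cbt^{N-1}$, we also have
\begin{equation}\label{layer}
\int_{B_t(x)\cap\{0<\rho<b\}}\rho^{s-1}\le Cb^st^{N-1}\qquad(x\in\R^N,\ b,t>0).
\end{equation}

\section{Perron's method and maximum principles.}\label{secperron}

We use the following known results. For $u\ge0$, write
$$
\langle u\rangle_{x,r}=r^{2s}\int_{\R^N}\frac{u(z)}{(r+|z-x|)^{N+2s}}\,dz .
$$

\begin{prop}\label{known}
\begin{itemize}
\item[(a)] If $\I u\ge f$ and $\I v\le g$ in $D$, then $\M^+(u-v)\ge f-g$ in $D$.
\item[(b)] Solutions of $\I u=0$ in $D$ that are bounded in $L^1_s\cap L^\infty_{loc}(D)$ are locally equicontinuous. A limit of solutions in $L^1_s\cap C_{loc}(D)$ is a solution.
\item[(c)] Let $0\le u\in L^1_s\cap C(B_r(x))$. If $\M^+u\ge0$ in $B_r(x)$, then $u(x)\le C\langle u\rangle_{x,r}$. If $\M^-u\le0$ in $B_r(x)$, then $\langle u\rangle_{x,r}\le Cu(x)$.
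\end{itemize}
\end{prop}

Parts (a) and (b) are proved for bounded functions in~\cite[Sections 4, 5 and 12]{CS}. The general case follows by truncation: on a compact subset of $D$, truncating at a high level changes every $L_Ku$ by at most a constant times the $L^1_s$ norm of the part removed. Part (c) consists of the two half Harnack inequalities; see~\cite[Section 2]{RS2}.

\begin{prop}\label{mp}
Let $D$ be bounded and open. Assume that $\M^+u\ge0$ in $D$, $u\le0$ in $D^c$, and $\limsup_{D\ni x\to\partial D}u(x)\le0$. Then $u\le0$.
\end{prop}

\begin{proof}
Otherwise $u$ has a positive global maximum at some $x\in D$. Testing with a constant gives $0\le-\gamma u(x)\int_{D^c}|x-z|^{-N-2s}dz$, which is false.
\end{proof}

\begin{prop}\label{perron}
Let $\underline U\le\overline U$ belong to $C(\Omega)\cap L^1(\R^N)$ and vanish outside $\Omega$, with $\I\underline U\ge f\ge\I\overline U$ in $\Omega$. There is a function $u$ between them such that $\I u\ge f\ge\I u_*$ in $\Omega$, where $u_*$ is its lower semicontinuous envelope in $\Omega$.
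\end{prop}

\begin{proof}
This is Ishii's argument, as in~\cite{BCI}. Boundedness is not needed, because for $U\in L^1$ the map $x\mapsto\int_{|z|>r}U(x+z)K(z)dz$ is continuous, uniformly in $K\in\K$. The upper envelope $u$ of the supremum of all subsolutions between $\underline U$ and $\overline U$ is a subsolution, hence the largest one. Suppose that $u_*$ violates the supersolution inequality at $x$, for a function $\varphi$ touching strictly from below. Then $u_*(x)<\overline U(x)$. Replacing $u$ near $x$ by $\max\{u,\varphi+\eps\}$, with $\eps$ small, gives a larger admissible subsolution, a contradiction.
\end{proof}

\section{Barriers.}\label{secbar}

In this section $\Omega$ is of class $C^{1,\omega}$. Condition \eqref{dini} is used only in Lemma~\ref{lemw}.

\begin{lema}\label{lemtec}
For $K\in\K$, $x\in\Omega$ and $r=\rho(x)$,
$$
|L_K\rho_+^{s-1}(x)|\le Cr^{-1-s}\omega^*(r),\qquad |L_K\rho_+^{s}(x)|\le Cr^{-s}\omega(r)^{s/2}.
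$$
\end{lema}

\begin{proof}
The bounds are clear on compact subsets of $\Omega$, so we assume $|D\rho(x)|\ge1/2$. Translate so that $x=0$, and let $\ell(z)=r+D\rho(0)\cdot z$. By \eqref{flat}, we must estimate $\int(\rho_+^p-\ell_+^p)K$ for $p=s-1$ and $p=s$.

Put $t_j=2^jc_0r$, with $c_0$ so small that $r/2\le\rho,\ell\le2r$ in $B_{2t_0}$. Take a smooth dyadic partition of unity $\{\chi_j\}_{j\ge0}$, with $\chi_0$ supported in $B_{2t_0}$ and $\chi_j$ in $\{t_j/2\le|z|\le2t_j\}$. By \eqref{rho}, $|\rho-\ell|\le C\omega(r)|z|^2/r$ in $B_{2t_0}$. Hence $\chi_0$ contributes at most $Cr^{p-2s}\omega(r)$.

Fix $j\ge1$ and write $t=t_j$. In $B_{2t}$ we have
\begin{equation}\label{euler}
|\rho-\ell|+|z\cdot D\rho-(\rho-r)|\le\eps:=Ct\omega(t).
\end{equation}
For absolutely continuous $G$ we have $|G(\rho)-G(\ell)|\le\int_{\ell-\eps}^{\ell+\eps}|G'|$ there. Fubini's theorem gives
\begin{equation}\label{bv}
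\int_{B_{2t}}|G(\rho)-G(\ell)|\le Ct^{N-1}\eps\,\|G'\|_{L^1(\R)}.
\end{equation}
With $G(\tau)=\min\{\tau_+,Ct\}^s$, the contribution of $\chi_j$ for $p=s$ is at most $Ct^{-s}\omega(t)$. Since $\omega(t)\le C(t\omega(r)/r)^{s/2}$, summing in $j$ proves the second bound.

For $p=s-1$ and $b>0$, split $\tau_+^{s-1}=G_1+G_2$ with $G_1(\tau)=\tau_+^{s-1}(1-\tau/b)_+$. Using \eqref{layer},
\begin{equation}\label{split}
\|G_2'\|_{L^1}=2b^{s-1},\qquad\int_{B_{2t}}\big(G_1(\rho)+G_1(\ell)\big)\le Cb^st^{N-1}.
\end{equation}
The choice $b=\eps$ shows that $\chi_j$ contributes at most $Ct^{-1-2s}\eps^s$.

Now choose $b=r/2$. By \eqref{bv}, the part $G_2$ contributes at most $Ct^{-1-2s}\eps r^{s-1}$. For $G_1$, define $H(\tau)=\int_{-\infty}^\tau G_1(\xi)(\xi-r)^{-1}d\xi$, so that $\|H'\|_{L^1}\le Cr^{s-1}$. The functions $H(\rho)$ and $H(\ell)$ are in $W^{1,1}_{loc}$, and \eqref{euler} yields
$$
z\cdot D[H(\ell)]=G_1(\ell),\qquad \big|z\cdot D[H(\rho)]-G_1(\rho)\big|\le\frac{2\eps}{r}G_1(\rho).
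$$
Since $K$ is homogeneous, integration by parts along rays gives
$$
\int z\cdot D[H(\rho)-H(\ell)]\,\chi_jK=\int[H(\rho)-H(\ell)]\,(2s\chi_j-z\cdot D\chi_j)K .
$$
By \eqref{bv} and \eqref{split}, the part $G_1$ also contributes at most $Ct^{-1-2s}\eps r^{s-1}$. We conclude by observing that
$$
\sum_{j\ge1}t_j^{-1-2s}\min\big\{r^{s-1}t_j\omega(t_j),\,(t_j\omega(t_j))^s\big\}\le Cr^{-1-s}\omega^*(r).
$$
\end{proof}

\begin{lema}\label{lemconc}
Let $\Theta\ge0$ be concave and nondecreasing on $[0,\infty)$, with left derivative $\Theta'$, and let $Z=\rho_+^{s-1}\Theta(\rho_+)$. Let $x\in\Omega$ and $r=\rho(x)$. If $q\ge0$ and $\Theta''\le-q/r^2$ in $(r/2,r)$, then
$$
r^{1+s}\M^+Z(x)\le C\omega^*(r)\Theta(r)+C\omega(r)^{s/2}\,r\Theta'(r)-cq .
$$
The constants do not depend on $\Theta$.
\end{lema}

\begin{proof}
Write $\Theta(\tau)=A+\Theta'(r)\tau-E(\tau)$ with $E(r)=0$. Then $0\le A\le\Theta(r)$, $E\ge0$, and $E\ge q/32$ in $(r/2,3r/4)$. We have
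$$
L_KZ(x)=A\,L_K\rho_+^{s-1}(x)+\Theta'(r)L_K\rho_+^s(x)-\int_\Omega\rho^{s-1}E(\rho)K(z-x)\,dz .
$$
On the segment from $x$ to a nearest boundary point, $\rho$ takes the value $5r/8$. Hence $\{r/2<\rho<3r/4\}\cap B_{Cr}(x)$ contains a ball of radius $cr$, and the integral is at least $cqr^{-1-s}$. Lemma~\ref{lemtec} bounds the other terms.
\end{proof}

In particular, for $s-1<p<s$,
\begin{equation}\label{power}
\M^+\rho_+^p\le-c\rho^{p-2s}\quad\mbox{in $\Omega$, near }\partial\Omega .
\end{equation}
Next, for $g\ge0$ nonincreasing and integrable on $(0,\infty)$, put
$$
\Theta_g(r)=\int_0^\infty\min\{1,r/t\}g(t)\,dt,\qquad Z_g=\rho_+^{s-1}\Theta_g(\rho_+).
$$
Then $\Theta_g''(r)=-g(r)/r$. Splitting the integral at $r/\omega(r)$, we find
$$
r\Theta_g'(r)=r\int_r^\infty\frac{g(t)}t\,dt\le rg(r)\log\frac1{\omega(r)}+\omega(r)\|g\|_{L^1}.
$$
Lemma~\ref{lemconc} with $q=rg(r)$ therefore gives
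\begin{equation}\label{Zg}
\rho^{1+s}\M^+Z_g\le-c\rho g(\rho)+C\omega^*(\rho)\big(\Theta_g(\rho)+\omega(\rho)^{s/2}\|g\|_{L^1}\big)\quad\mbox{in }\Omega,
\end{equation}
with constants independent of $g$. Here we absorbed the logarithmic term for small $r$, and used $rg(r)\le\|g\|_{L^1}$ for the remaining values of $r$.

One more observation will be used twice. Let $Z$ be positive and locally semiconcave in $\Omega$ and zero outside, with $\M^+Z\le-c$ near $\partial\Omega$. Then, for small $b>0$,
\begin{equation}\label{trunc}
\M^+\min\{Z,b\}\le-c'<0\quad\mbox{in }\Omega .
\end{equation}
Indeed, at each point $\min\{Z,b\}$ is touched from above either by $b\one_\Omega$ or, close to the boundary, by $Z$. Moreover $\M^+\one_\Omega\le-c$ in $\Omega$.

\begin{lema}\label{lemw}
Assume \eqref{dini}, and let $g_0(t)=\one_{(0,1)}(t)\,\omega^*(t)/t$. There is a function $w$, locally semiconcave in $\Omega$, with
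$$
0\le w\le CZ_{g_0}\quad\mbox{in }\R^N,\qquad\M^+w\le-\rho^{-1-s}\omega^*(\rho)\quad\mbox{in }\Omega .
$$
\end{lema}

\begin{proof}
The function $g_0$ is nonincreasing, and it is integrable by \eqref{sigma}. Since $\Theta_{g_0}(0^+)=0$, \eqref{Zg} gives $\M^+Z_{g_0}\le-c\rho^{-1-s}\omega^*(\rho)\le-c$ near $\partial\Omega$, and $\M^+Z_{g_0}\le C$ elsewhere. By \eqref{trunc}, we can take $w=C_1Z_{g_0}+C_2\min\{Z_{g_0},b\}$.
\end{proof}

\section{Proof of Theorem~\ref{teo1}.}\label{sec1}

\begin{proof}[Proof of Theorem~\ref{teo1}]
We begin with comparison. By Lemmas~\ref{lemtec} and~\ref{lemw}, $\M^+(\rho_+^{s-1}+Cw)\le0$ for large $C$. Let $u$ and $v$ be a subsolution and a supersolution of \eqref{eq}, and let $\eps>0$. The function $u-v-\eps(\rho_+^{s-1}+Cw)$ is a subsolution for $\M^+$ by Proposition~\ref{known}(a), and it is nonpositive near $\partial\Omega$. Proposition~\ref{mp} and the limit $\eps\to0$ give $u\le v$. This proves uniqueness.

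For existence, we may replace $m$ by $\min\{m,2\|h\|_\infty\}$. Fix $x_0\in\partial\Omega$ and put $\xi(z)=|z-x_0|$. Let $x\in\Omega$, $r=\rho(x)$ and $t=\xi(x)$. Note that $t\ge d(x)\ge c_1r$ for a fixed $c_1>0$. The function $\rho_+^{s-1}(\xi-t)$ has Hessian bounded by $Cr^{s-2}$ in $B_{d(x)/2}(x)$, and its absolute value at $z$ is at most $\rho_+^{s-1}(z)|z-x|$. Applying \eqref{layer} on dyadic annuli, we obtain
$$
|L_K[\rho_+^{s-1}(\xi-t)](x)|\le Cr^{-s}.
$$
By concavity, $m(\xi)\le m(t)+m'(t)(\xi-t)$, with equality at $x$. Hence
$$
\M^+[\rho_+^{s-1}m(\xi)](x)\le C\|h\|_\infty r^{-1-s}\omega^*(r)+Cr^{-s}g(r),\qquad g(\tau):=m'(c_1\tau).
$$
Since $\|g\|_{L^1}\le C\|h\|_\infty$, \eqref{Zg} and Lemma~\ref{lemw} allow us to choose $C_1$ and then $C_2$ so that
$$
U^\pm_{x_0}=h(x_0)\rho_+^{s-1}\pm\big(\rho_+^{s-1}m(\xi)+C_1Z_g+C_2\|h\|_\infty w\big)
$$
satisfy $\M^+U^+_{x_0}\le0\le\M^-U^-_{x_0}$ in $\Omega$.

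The functions $\overline U=\min_{x_0}U^+_{x_0}$ and $\underline U=\max_{x_0}U^-_{x_0}$ are continuous in $\Omega$ and satisfy $\I\overline U\le0\le\I\underline U$. They are ordered, because $m$ is subadditive. Let $u$ be given by Proposition~\ref{perron}. Both $u$ and $u_*$ lie between $U^-_{x_0}$ and $U^+_{x_0}$ for every $x_0$.

An integration by parts shows that $\Theta_{m'}(t)=t\int_t^\infty m(\tau)\tau^{-2}d\tau\ge m(t)$. Also $\Theta_g(r)=c_1^{-1}\Theta_{m'}(c_1r)\le C\Theta_{m'}(t)$. Therefore
$$
|\rho^{1-s}(x)u(x)-h(x_0)|\le C\Theta_{m'}(t)+C\|h\|_\infty\Theta_{g_0}(r),
$$
and the same holds for $u_*$. By \eqref{rho} and $\omega\le C\Theta_{g_0}$, we can replace $\rho$ by $d$, which gives \eqref{rate}. The right side of \eqref{rate} tends to zero as $x\to x_0$. Thus $u$ is a subsolution and $u_*$ a supersolution of \eqref{eq}, and comparison yields $u=u_*$.
\end{proof}

\section{A small subsolution.}\label{secsub}

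In this section and the next, $\gamma<\Gamma$ and
$$
S(y):=\int_y^1\frac{\omega(t)}t\,dt\to\infty\quad\mbox{as }y\to0 .
$$
We first work in $\HH=\{(x,y)\in\R^2:y>0\}$, with $z=x+iy$. A parameter $\delta\in(0,1/6)$ will be fixed in Lemma~\ref{lemgain}. Multiplying $\omega$ by a constant does not change the class $C^{1,\omega}$, so we may take $\bar\omega=\sup\omega$ as small as needed. The constants in Lemmas~\ref{lemfW} and~\ref{lemgain} do not depend on $\omega$.

For $k\ge0$, let $\omega_k=\omega(4^{-k})$, with $\omega_{-1}=\omega(4)$, and set
$$
\eps_k=\omega_k-\tfrac14\omega_{k-1},\qquad\beta_k=\omega_{k-1}-\omega_k\ge0 .
$$
Concavity gives $\omega_k\ge\frac15\omega_{k-1}+\frac45\omega_{k+1}$, so $\eps_k$ decreases to zero. Moreover,
\begin{equation}\label{weights}
\sum_{j\le k}4^j\eps_j\le4^k\omega_k,\qquad\eps_k+\beta_k=\tfrac34\omega_{k-1},\qquad\sum_k\beta_k\le1 .
\end{equation}
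Define trigonometric polynomials by $M_0=0$ and
$$
P_k=\delta(1-|M_k|^2)e^{i4^kx},\qquad G_k=-2\delta\overline{M_k}\,e^{i4^kx},\qquad M_{k+1}=M_k+P_k .
$$
They satisfy
$$
1-|M_{k+1}|^2=(1-|M_k|^2)\big(1+\Re G_k-\delta^2(1-|M_k|^2)\big).
$$
Hence $|M_k|<1$. Taking logarithms and using $\log(1+\tau)\ge\tau-\tau^2$ for $|\tau|\le1/2$, we obtain
\begin{equation}\label{onesided}
\sum_{k<n}\big(\Re G_k(x)-10\delta^2\big)\le\log\big(1-|M_n(x)|^2\big)\le0 .
\end{equation}

By induction, the frequencies of $M_k$ lie in $[0,4^k/3)$, and those of $P_k$ and $G_k$ lie in $(\frac23 4^k,\frac43 4^k)$. We extend these polynomials holomorphically by replacing $e^{inx}$ with $e^{inz}$. The maximum principle and Bernstein's inequality give, in $\overline\HH$,
\begin{equation}\label{bern}
|M_k|\le1,\quad|P_k^{(j)}|+|G_k^{(j)}|\le C_j\delta\,4^{jk}e^{-4^ky/2},\quad|M_k'|\le C\delta4^k .
\end{equation}
Let $F_k$ be the primitive of $P_k$ that vanishes as $y\to\infty$. We define
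$$
f=\sum_{k\ge0}\eps_k\Im F_k,\qquad
W=\sum_{k\ge0}\Big(\eps_k\Re G_k+(\beta_k-20\delta^2\eps_k)e^{-4^ky}\Big).
$$

\begin{lema}\label{lemfW}
The following estimates hold.
\begin{itemize}
\item[(a)] $\|f\|_{C^1(\overline\HH)}\le C\bar\omega$ and $|Df(X)-Df(Y)|\le C\omega(|X-Y|)$. For $j\ge2$, $y^{j-1}|D^jf|\le C_j\omega(y)$.
\item[(b)] For $j\ge1$, $y^j|D^jW|\le C_j\omega(y)^{3/4}$.
\item[(c)] For $y\le1$, $W\le C-c\delta^2S(y)$.
\end{itemize}
\end{lema}

\begin{proof}
(a) Since $|M_k|\le1$, summation by parts gives $|\sum_{j=k}^n\eps_jP_j|\le2\eps_k\le2\omega_k$. Thus $\sum\eps_jP_j$ converges uniformly. By \eqref{weights}, the derivative of $\sum_{j<k}\eps_jP_j$ is bounded by $C4^k\omega_k$. Choosing $4^{-k}$ comparable to $\min\{1,|X-Y|\}$ gives the modulus of $Df$. Cauchy's estimates give the higher derivatives.

(b) Combine \eqref{bern} with $\omega_{k-1}\le\omega_{k-1}^{3/4}\le C\omega(y)^{3/4}\big(1+(4^ky)^{-3/4}\big)$.

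(c) Discard the terms with $4^ky>1$, and replace the others by their values at $y=0$. By \eqref{bern} the error is bounded. Summation by parts and \eqref{onesided} then give $W\le C-10\delta^2\sum_{4^ky\le1}\eps_k$. By \eqref{weights}, the last sum is at least $cS(y)-1$.
\end{proof}

Let $X,Y\in\HH$ have heights $r$ and $y$, and put $t=r+|X-Y|$. Integrate (b) along the path that goes from $X$ up to height $t$, then across, then down to $Y$. With $\eta=s/10$ and $\bar\omega$ small, we get
\begin{equation}\label{slow}
\begin{split}
|W(Y)-W(X)|&\le C\omega(t)^{3/4}\Big(1+\log\frac{t^2}{ry}\Big),\\
e^{|W(Y)-W(X)|}&\le C\Big(\frac{t^2}{ry}\Big)^\eta .
\end{split}
\end{equation}

A \emph{planar kernel} is a function $K(Y)=a(Y/|Y|)|Y|^{-2-2s}$ on $\R^2$, where $a$ is smooth, real and even, of any sign. We write $K_0$ for the one with $a\equiv1$, and we put $U_0=y_+^{s-1}$. The next lemma, based on Wiener--Hopf factorization, provides kernels that act on only one block of frequencies at a given height.

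\begin{lema}\label{lemwh}
For $n>0$ we have $L_{K_0}(U_0e^{inz})=0$ in $\HH$. For each $\varphi\in C_c^\infty((0,\infty);\mathbb C)$ there is a planar kernel $K_\varphi$, depending $\R$-linearly on $\varphi$, such that
$$
L_{K_\varphi}(U_0e^{inz})=n^{1+s}e^{inx}\varphi(ny)\quad\mbox{in }\HH,\mbox{ for all }n>0 .
$$
\end{lema}

\begin{proof}
By scaling, assume $n=1$. Then $U_0e^{iz}=e^{ix}q(y)$, where $q=y_+^{s-1}e^{-y}$ and $\hat q(\tau)=c_s(1+i\tau)^{-s}$ with $c_s>0$.

Every real, even, $2s$-homogeneous function that is smooth in $\R^2\setminus\{0\}$ is the symbol of $L_K$ for a planar kernel $K$. Indeed, its inverse Fourier transform agrees with such a kernel away from the origin. The difference of the two symbols is then a polynomial, even and homogeneous of degree $2s\in(0,2)$, and so it vanishes.

If the symbol is $|\xi|^{2s}b(\xi_2/\xi_1)$, then $e^{-ix}L_K(e^{ix}q)$ is the distribution in $y$ with Fourier transform $c_s(1-i\tau)^sb(\tau)$. Let $T^\pm$ be the multipliers $(1-i\tau)^{\pm s}$. Their convolution kernels are supported in $(-\infty,0]$. For constant $b$, this proves the first claim.

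For the second, let $\psi=\one_{(0,\infty)}T^-\varphi$ and $b=2c_s^{-1}\Re\hat\psi$. The function $\psi$ has compact support and is smooth up to $0$ from the right. Integration by parts gives, for every $J$,
$$
\hat\psi(\tau)=\sum_{j<J}\psi^{(j)}(0^+)(i\tau)^{-j-1}+\tau^{-J}E_J(\tau),
$$
where $E_J$ and all its derivatives are bounded. Thus $b(1/\tau)$ extends smoothly across $\tau=0$, and the symbol is smooth away from the origin. For the corresponding kernel,
$$
e^{-ix}L_K(e^{ix}q)=T^+\big[\psi+\overline{\psi(-\,\cdot)}\big].
$$
The bracket equals $T^-\varphi$ on $(0,\infty)$. By the support property of $T^+$, the right side equals $\varphi$ there.
\end{proof}

The linearized operator that we need is
$$
\Lambda_K[\phi,w]=L_K\big(U_0(w+\phi_y)\big)-\partial_yL_K(U_0\phi).
$$
It vanishes when $\phi$ is affine and $w$ is constant. To see this, integrate in polar coordinates: on each non-horizontal line, $U_0$ times an affine function is a combination of $y_+^{s-1}$ and $y_+^s$, and \eqref{flat} applies.

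\begin{lema}\label{lemgain}
Let $\theta=\frac{\Gamma-\gamma}{2(\Gamma+\gamma)}$. One can fix $\delta$ so that the following holds. For each $X=(x,y)$ with $0<y<1$ and each $\mu\in[1/2,2]$, there is a planar kernel $K$ with $\|a-1\|_{C^2}\le\theta$ and
$$
\Lambda_K[\mu f,W](X)\ge c\,\omega(y)\,y^{-1-s}.
$$
\end{lema}

\begin{proof}
The series for $f$, $f_y$ and $W$ converge in $C^\infty_{loc}(\HH)$, and their partial sums are bounded by $C(1+|\log y|)$. We may therefore apply $\Lambda_K$ term by term.

Choose $k$ with $t:=4^ky\in[1,4)$. Choose $\varphi$ supported in $[t-\frac14,t+\frac14]$ such that
$$
(\varphi+\varphi')(t)=e^{-i4^kx},\qquad|\varphi(t)|=1,\qquad\varphi(t)G_k(x)=|G_k(x)| .
$$
We take it to be an affine function times a cutoff from a fixed finite family. Then $\varphi$ ranges over a bounded subset of a finite-dimensional space. Consequently $K=K_0+\vartheta K_\varphi$ satisfies $\|a-1\|_{C^2}\le\theta$ for some $\vartheta=\vartheta(s,\theta)>0$.

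By Lemma~\ref{lemwh} and the location of the frequencies, $\Lambda_K[\mu\Im F_j,\Re G_j](X)=0$ for $j\ne k$. Write $P_k=\sum p_ne^{inz}$ and $G_k=\sum g_ne^{inz}$, so that $\Im F_k=-\Re\sum p_ne^{inz}/n$. The same lemma gives
$$
y^{1+s}\Lambda_K[\mu\Im F_k,\Re G_k](X)=\vartheta\Re\sum_n\big(\mu p_nb_1(ny)+g_nb_0(ny)\big)e^{inx},
$$
where $b_0(\tau)=\tau^{1+s}\varphi(\tau)$ and $b_1(\tau)=\tau^{1+s}(\varphi+\varphi')(\tau)$.

We have $b_1(\tau)=\int\check b_1(\xi)e^{-i\tau\xi}d\xi$ for a Schwartz function $\check b_1$. Since $y|M_k'|\le C\delta$ by \eqref{bern}, freezing $M_k$ at $x$ gives
$$
\sum_np_nb_1(ny)e^{inx}=\int\check b_1(\xi)P_k(x-y\xi)\,d\xi=b_1(t)P_k(x)+O(\delta^2).
$$
The same holds for $b_0$ and $G_k$. Hence, for small $\delta$,
\begin{align*}
y^{1+s}\Lambda_K[\mu\Im F_k,\Re G_k](X)&\ge\vartheta\delta\big(\mu(1-|M_k(x)|^2)+2|M_k(x)|-C\delta\big)\\
&\ge\vartheta\delta/4 .
\end{align*}

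It remains to treat the exponentials in $W$. Subtracting the tangent line and using \eqref{flat}, we find $y^{1+s}L_K(U_0e^{-\lambda y})=c_K\,p(\lambda y)$. Here $c\le c_K\le C$, and
$$
p(t)=\int_0^\infty\frac{\tau^{s-1}\big(e^{-t\tau}-e^{-t}+te^{-t}(\tau-1)\big)}{|\tau-1|^{1+2s}}\,d\tau
$$
is continuous and positive. The bracket is at most $C\min\{t|\tau-1|,t^2|\tau-1|^2\}$, so $p(t)\le Ct^{1+s}$ for $t\le1$. For $t\ge1$, the range $\tau<1/2$ contributes $O(t^{-s})$ and the rest is exponentially small. It follows that $\sum_j\omega_jp(4^jy)\le C\omega(y)$. Altogether,
$$
y^{1+s}\Lambda_K[\mu f,W](X)\ge\tfrac14\vartheta\delta\eps_k+c\beta_k-C\delta^2\omega(y),
$$
with $c$ and $C$ independent of $\delta$. Since $\eps_k+\beta_k\ge\frac34\omega(y)$, a small $\delta$ gives the result.
\end{proof}

The map $\Phi(X)=X+f(X)e_2$ is bi-Lipschitz from $\HH$ onto $\{y>f(x,0)\}$. Let $v=(U_0e^W)\circ\Phi^{-1}$ on this set, and $v=0$ elsewhere. We regard $v$ as a function on $\R^N$ that depends only on $(x_1,x_N)$.

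\begin{prop}\label{propsub}
There is $y_0>0$ such that $\M^+v\ge0$ at all points with $(x_1,x_N)\in\Phi(\{0<y<y_0\})$.
\end{prop}

\begin{proof}
Fix $X\in\HH$ of height $r<1$. Let $T$ be the first order Taylor polynomial of $f$ at $X$, and put
$$
A=D\Phi(X),\quad\mu=\frac1{1+f_y(X)},\quad\phi=\mu(f-T),\quad w=W-W(X).
$$
With $\Psi(Y)=Y+\phi(Y)e_2$, we have $\Phi(Y)=\Phi(X)+A(\Psi(Y)-X)$. Take $K$ from Lemma~\ref{lemgain} and set $\tilde K=(\det A)^{-1}K\circ A^{-1}$. A linear change of variables gives
$$
L_{\tilde K}v(\Phi(X))=e^{W(X)}L_K\big[(U_0e^w)\circ\Psi^{-1}\big](X).
$$
For small $\bar\omega$, the angular part of $\tilde K$ satisfies $|\tilde a-1|\le2\theta$. Therefore
$$
\frac{\gamma+\Gamma}2\,\tilde a\Big(\frac{(\xi_1,\xi_N)}{|(\xi_1,\xi_N)|}\Big)|\xi|^{-N-2s}
$$
belongs to $\K$. It acts on functions of $(x_1,x_N)$ as a positive multiple of $L_{\tilde K}$. Since $\Lambda_K[\phi,w]=\Lambda_K[\mu f,W]$, it suffices by Lemma~\ref{lemgain} to prove
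\begin{equation}\label{lin}
L_K\big[(U_0e^w)\circ\Psi^{-1}\big](X)=\Lambda_K[\phi,w](X)+O\big(\omega(r)^{1+s/2}r^{-1-s}\big).
\end{equation}

Let $\zeta$ be a standard cutoff, equal to $1$ in $B_{r/4}(X)$ and supported in $B_{r/2}(X)$. In $B_{3r/4}(X)$, Lemma~\ref{lemfW} gives $r^{j-1}|D^j\phi|\le C_j\omega(r)$ and $r^j|D^jw|\le C_j\omega(r)^{3/4}$ for all $j\ge0$. By Taylor's formula,
$$
(\zeta U_0e^w)\circ\Psi^{-1}=\zeta U_0(1+w+\phi_y)-\partial_y(\zeta U_0\phi)+E,
$$
where $E$ is supported in $B_{3r/4}(X)$ and $|D^jE|\le C\omega(r)^{3/2}r^{s-1-j}$ for $j\le2$. Thus $|L_KE(X)|\le C\omega(r)^{3/2}r^{-1-s}$.

After a change of variables, the part with $1-\zeta$ contributes
$$
\int_\HH(1-\zeta)U_0e^w\,K(Y-X+\phi e_2)(1+\phi_y)\,dY .
$$
Put $t=r+|Y-X|$, which is comparable to $|Y-X|$ here. We have $|\phi|/t+|\phi_y|\le C\omega(t)\le C\bar\omega$. So, with $K$ and $K_y$ evaluated at $Y-X$, the integrand is
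$$
(1-\zeta)U_0\big[(1+w+\phi_y)K+\phi K_y\big]+O\big(U_0\,t^{-2-2s}e^{|w|}(|w|+\omega(t))^2\big).
$$
By \eqref{slow}, $e^{|w|}(|w|+\omega(t))^2\le C\omega(t)^{3/2}(t^2/(ry))^{2\eta}$. Also $\omega(t)^{3/2}\le(t\omega(r)/r)^{1+s/2}$. Since $2\eta<s/2$, the integral of the error is at most
$$
C\omega(r)^{1+s/2}\sum_{t=2^jr,\ j\ge0}t^{-1-s}(t/r)^{1+s/2+2\eta}\le C\omega(r)^{1+s/2}r^{-1-s}.
$$
The main terms of the two parts add up to $L_KU_0(X)+\Lambda_K[\phi,w](X)$, and $L_KU_0(X)=0$. This proves \eqref{lin}.
\end{proof}

\section{Proof of Theorem~\ref{teo2}.}\label{sec2}

By Lemma~\ref{lemfW}(a), there is a bounded $C^{1,\omega}$ domain $\Omega$ that coincides with $\{x_N>f(x_1,0)\}$ in $(-3,3)^N$. Points of $\R^N$ are again written $x=(x',x_N)$. We view $y$ and $W$ as functions of $x$ through $\Phi^{-1}$. In $\Omega\cap(-2,2)^N$, the quantities $y$, $d$ and $\rho$ are comparable. Lemma~\ref{lemfW} gives, for some $c_*>0$,
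\begin{equation}\label{vprop}
v=y^{s-1}e^W,\qquad y|Dv|+y^2|D^2v|\le Cv,\qquad e^W\le Ce^{-c_*S(y)}\ \ (y\le1).
\end{equation}

Let $Q\subset[0,1]^{N-1}$ be a dyadic cube of side $\ell$. We denote by $x_Q$ the point above its center with $y=\ell$, and we set
$$
\RR_Q(u)=\langle u\rangle_{x_Q,\ell}\,/\,v(x_Q).
$$
The point of the next lemma is that $C_0$ does not depend on $\ell/\ell'$.

\begin{lema}\label{lemchild}
There are $C_0\ge1$ and a dyadic number $\ell_0>0$ with the following property. Let $u\ge0$ be bounded and continuous in $\R^N$, with $\M^+u\le0$ in $\Omega$. Let $Q$ have side $\ell\le\ell_0$, and let $\ell'<\ell$ be dyadic. Then
$$
\min_{Q'}\RR_{Q'}(u)\le C_0\RR_Q(u),
$$
where $Q'$ runs over the dyadic subcubes of $Q$ of side $\ell'$.
\end{lema}

\begin{proof}
We first localize $v$. Let $B$ be the ball of radius $\ell/4$ centered at the boundary point below $x_Q$. Let $\zeta\in C_c^\infty(B)$ be a standard cutoff equal to $1$ in $\frac12B$. For $x\in B\cap\Omega$ and $t\ge y=y(x)$, \eqref{slow} gives $\int_{B_t(x)}v\le Ce^{W(x)}t^{N+s-1}(t/y)^\eta$. Use this on dyadic annuli, and \eqref{vprop} near $x$. For all $K\in\K$ we obtain
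$$
|L_K[(\zeta-\zeta(x))v](x)|\le Ce^{W(x)}\ell^{-1}y^{-s}\le Ce^{W(x_Q)}\ell^{-1/2}y^{-1/2-s},
$$
where the last step uses \eqref{slow} again. By Proposition~\ref{propsub} and \eqref{power}, for small $\ell_0$ and large $C_1$ the function
$$
v_1=\zeta v-C_1e^{W(x_Q)}\ell^{-1/2}\rho_+^{s-1/2}
$$
satisfies $\M^+v_1\ge0$ in $B\cap\Omega$, and $v_1\le0$ elsewhere. In $\frac12B\cap\Omega$,
$$
v_1\ge e^{W(x_Q)}y^{s-1}\big(c(y/\ell)^\eta-C(y/\ell)^{1/2}\big).
$$
Hence, for a small fixed $b>0$, we have $v_1\ge cv(x_Q)$ on $E=\frac12B\cap\{b\ell<y<2b\ell\}$, and $|E|\ge c\ell^N$.

If $\ell'\ge b\ell/3$, all the $\RR_{Q'}(u)$ are comparable to $\RR_Q(u)$ and we are done. Otherwise, let
$$
D=B\cap\{y>3\ell'\},\qquad\Sigma=\{x'\in Q,\ \ell'\le y\le3\ell'\},
$$
so that $E\subset D$, and define
$$
v_2=v_1-\zeta v\one_{\{y<\ell'\}}+C_2v\one_{\Sigma\cap\{y\le2\ell'\}} .
$$
Above each $Q'$, the integral of $v$ over $\{0<y<\ell'\}$ is at most a constant times its integral over $\{\ell'\le y\le2\ell'\}$, by \eqref{slow}. The points of these two sets are at comparable distances from any given point of $D$. Thus, for large $C_2$, we have $L_Kv_2\ge L_Kv_1$ in $D$ for all $K\in\K$. So $\M^+v_2\ge0$ in $D$. Moreover, $v_2$ is continuous near $\overline D$, and $v_2\le(1+C_2)v\one_\Sigma$ outside $D$.

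Let $\lambda=\min_{Q'}\RR_{Q'}(u)$. Proposition~\ref{known}(c) and \eqref{slow} give $u\ge c\lambda v$ on $\Sigma$. By Propositions~\ref{known}(a) and~\ref{mp}, $u\ge c\lambda v_2$ in $D$, with a smaller $c$. Integrating over $E$ gives $\RR_Q(u)\ge c\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
\emph{Step 1: a supersolution.} For $C_3$ large and then $r_0$ small, let
$$
\Theta(r)=\exp\Big(-C_3\int_{\min\{r,r_0\}}^{r_0}\frac{\sigma(t)}t\,dt\Big).
$$
Assume $C_3\sigma(r_0)\le(1-s)/2$. For $r<r_0$, \eqref{sigma} gives
$$
r\Theta'=C_3\sigma\Theta,\qquad r^2\Theta''=C_3\Theta\,(C_3\sigma^2+r\sigma'-\sigma)\le-\tfrac{1-s}2C_3\sigma\Theta .
$$
Thus $\Theta$ is concave and $r^{s-1}\Theta(r)$ is decreasing. Let $Z=\rho_+^{s-1}\Theta(\rho_+)$. By Lemma~\ref{lemconc},
$$
\rho^{1+s}\M^+Z\le\sigma(\rho)\Theta(\rho)\big(C+CC_3\omega(\rho)^{s/2}-cC_3\big)\le0\quad\mbox{where }\rho<r_0,
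$$
and $\M^+Z\le C$ in the rest of $\Omega$. Hence $\bar v=Z+C\one_\Omega$ satisfies $\M^+\bar v\le0$ in $\Omega$, and it is comparable to $Z$.

\smallskip
\emph{Step 2: approximate solutions.} Fix $A\ge1$ with $e^{c_*A}\ge2C_0$. Since \eqref{dini} fails, there are dyadic numbers $\ell_0>\ell_1>\cdots$ with
$$
A\le S(\ell_{j+1})-S(\ell_j)\le A+1 .
$$
By \eqref{sigma}, $\Theta(\ell_j)\le C\Theta(\ell_{j+1})$ with $C$ independent of $j$. The cubes of generation $j$ are the dyadic subcubes of $Q_0=[0,\ell_0]^{N-1}$ of side $\ell_j$. Two of them are \emph{siblings} if they lie in the same cube of generation $j-1$.

Fix $n\ge1$. For each cube $Q$ of generation $n$, choose a nonzero function $0\le\phi_Q\in C_c(B_{\ell_n}(x_Q)\cap\Omega)$. Let $\mathcal P$ be the set of families $p=(p_Q)$ of nonnegative numbers, indexed by the cubes of generations $1,\dots,n$, whose sum over each set of siblings is $1$. It is compact and convex. Let $\pi_Q$ be the product of these numbers over $Q$ and its ancestors, with $\pi_{Q_0}=1$. Let $u_p\in C(\R^N)$ solve
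$$
\M^+u_p=-\sum_{Q\text{ of generation }n}\pi_Q\phi_Q\quad\mbox{in }\Omega,\qquad u_p=0\quad\mbox{in }\Omega^c .
$$
It exists by Propositions~\ref{perron},~\ref{known}(a) and~\ref{mp}, with the barriers $0$ and $C\min\{\rho_+^{s/2},b\}$; see \eqref{power} and \eqref{trunc}. The same upper barrier shows that $u_p$ is unique and depends continuously on $p$ in the supremum norm. Also $0\le u_p\not\equiv0$.

We select $p$ as in Nash's proof of the existence of equilibria~\cite{Nash}. Associate with $p$ the set of all $p'\in\mathcal P$ such that $p'_Q=0$ unless $Q$ minimizes $\RR_Q(u_p)$ among its siblings. This correspondence has nonempty convex values and closed graph. By Kakutani's theorem it has a fixed point $p$. Put $u_n=u_p/\RR_{Q_0}(u_p)$.

Call a cube \emph{active} if $\pi_Q>0$. For an active cube of generation $j\le n$, repeated use of Lemma~\ref{lemchild} gives $\RR_Q(u_n)\le C_0^j$. By \eqref{vprop} and the choice of $A$,
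\begin{equation}\label{active}
\langle u_n\rangle_{x_Q,\ell_j}\le C2^{-j}\ell_j^{s-1}.
\end{equation}

\smallskip
\emph{Step 3: uniform bounds.} The constants below do not depend on $j$ or $n$. Fix $j\le n$ and write $\ell=\ell_j$. For $i=1,2,3$, let $E_i$ be the union of the closed balls $\overline B_{iR\ell}(x_Q)$ over the active cubes of generation $j$. Here $R=R(N)$ is so large that $E_1$ contains the support of the right-hand side of the equation for $u_n$.

Since $u_n$ is continuous, nonnegative and zero in $\Omega^c$, it satisfies $\M^+u_n\ge0$ in all of $\R^N\setminus E_1$. Proposition~\ref{known}(c) and \eqref{active} give
\begin{equation}\label{shell}
u_n\le C2^{-j}\ell^{s-1}\ \mbox{ in }E_3\setminus E_2,\qquad\int_{B_{2R\ell}(x_Q)}u_n\le C2^{-j}\ell^{N+s-1}
\end{equation}
for each active $Q$. On the other hand, $\bar v\ge c\ell^{s-1}\Theta(\ell)$ in $\Omega\cap E_3$. Set
$$
V=u_n-C_42^{-j}\,\bar v/\Theta(\ell).
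$$
For large $C_4$ we have $V\le0$ in $E_3\setminus E_2$, and
$$
\int_{E_2}V(z)K(z-x)\,dz\le0\qquad\mbox{for }x\notin E_3,\ K\in\K .
$$
For the latter, note that the balls forming $E_2$ have bounded overlap, that each meets $\Omega$ in measure at least $c\ell^N$, and that $K(\cdot-x)$ is comparable to a constant on each of them.

It follows that $\M^+(V\one_{E_2^c})\ge0$ in $\Omega\setminus E_3$. Proposition~\ref{mp} gives
\begin{equation}\label{upper}
u_n\le C2^{-j}\rho^{s-1}\,\Theta(\rho)/\Theta(\ell_j)\quad\mbox{in }\Omega\setminus E_2 .
\end{equation}
For a fixed $R'\ge1$ we have $E_2\subset\{\rho<R'\ell_j\}$. Moreover $\Theta(R'\ell_{j-1})\le C\Theta(\ell_j)$. With the convention $\ell_{-1}=\infty$, we conclude that
\begin{equation}\label{layers}
u_n\le C2^{-j}\rho^{s-1}\quad\mbox{in }\{R'\ell_j\le\rho<R'\ell_{j-1}\},\qquad0\le j\le n .
\end{equation}
There are at most $\ell_n^{1-N}$ cubes of generation $n$. So \eqref{shell} and \eqref{upper} with $j=n$ also give $\int_{\{\rho<R'\ell_n\}}u_n\le C2^{-n}$.

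\smallskip
\emph{Step 4: conclusion.} On each compact subset of $\Omega$ we have $\M^+u_n=0$ for large $n$. By Step 3 and Proposition~\ref{known}(b), a subsequence converges locally uniformly in $\Omega$ and in $L^1(\R^N)$. The limit $u\ge0$ vanishes outside $\Omega$ and solves $\M^+u=0$ in $\Omega$. Since $\RR_{Q_0}(u)=1$, Proposition~\ref{known}(c) shows that $u>0$ in $\Omega$. By \eqref{layers}, $d^{1-s}u\to0$ at $\partial\Omega$. This proves (i).

Suppose that $\tilde u$ solves \eqref{eq} with $h>0$. For each $t>0$, the function $tu-\tilde u$ is a subsolution for $\M^+$ and is nonpositive near $\partial\Omega$. Proposition~\ref{mp} gives $tu\le\tilde u$ for all $t>0$, which is impossible. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{teo3}.}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Let $\omega(t)=\min\{t^\alpha,1\}$, $r<1$ and $T=r^{-\alpha/(1+\alpha)}$. Splitting the integral that defines $\omega^*$ at $T$ gives
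$$
\omega^*(r)\le r^\alpha\int_1^T\tau^{\alpha-1-2s}d\tau+CT^{-1-2s}.
$$
This is at most $Cr^\kappa$, with an extra factor $1+|\log r|$ if $\alpha=2s$. Part (i) now follows from \eqref{rate}.

We turn to (ii). If $\kappa=1$, take the unit ball and the kernel $K_1=\gamma|z|^{-N-2s}$. The solution is $u=((1-|x|^2)/2)_+^{s-1}$, and $d^{1-s}u=(1-d/2)^{s-1}$, which proves the claim.

If $\kappa<1$, let $\varrho(x)=x_N+|x'|^{1+\alpha}$. Choose $\Omega$ equal to $\{\varrho>0\}$ near the origin, with boundary smooth away from the origin. The slope of the boundary in $B_{2|x|}$ is $O(|x|^\alpha)$, so $d=\varrho\,(1+O(|x|^{2\alpha}))$ in $\Omega$ near $0$. Suppose that $d^{1-s}u-1=O(d^\beta)$ for some $\beta>\kappa$. We may assume $\beta<\min\{1,2\alpha\}$. Then, for a small $r_0>0$,
\begin{equation}\label{absurd}
u=\varrho_+^{s-1}\big(1+O(|x|^\beta)\big)\quad\mbox{in }B_{r_0}.
\end{equation}

\emph{The case $\alpha\le2s$.} Here $\kappa=\alpha<1$, and we take $\I=L_{K_1}$. Interior estimates for the fractional Laplacian give $|D^ku|\le C_kr^{s-1-k}$ in $B_{r/4}(re_N)$. By \eqref{absurd}, for $0\le t\le r/4$,
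$$
u(te_1+re_N)=r^{s-1}+(s-1)r^{s-2}t^{1+\alpha}+O(r^{s-1+\beta}).
$$
Take the $k$-th difference in $t$ with step $\tau\ll r$, starting at $t=\tau$. The $k$-th derivative of $t^{1+\alpha}$ never vanishes for $t>0$, so
$$
\tau^{1+\alpha}\le C_k\big(r^{1+\beta}+r(\tau/r)^k\big).
$$
Choose $\tau=r^{1+\eps}$ with $(1+\eps)(1+\alpha)<1+\beta$, and $k\ge\beta/\eps$. The inequality then fails as $r\to0$.

\emph{The case $\alpha>2s$.} Let $u^\pm$ be the solutions for $\M^\pm$ with $h\equiv1$. We show that \eqref{absurd} cannot hold for both. For all $K\in\K$ we have $L_Ku^+\le0\le L_Ku^-$ in $\Omega$. By truncation and inf- or sup-convolution, these inequalities also hold in the sense of distributions.

Let $U=\varrho_+^{s-1}\one_{B_{r_0}}$, and let $\phi_r\ge0$ be a standard bump of unit mass supported in $B_{r/4}(re_N)$. Then $|L_K\phi_r(x)|\le C(r+|x|)^{-N-2s}$. If both solutions satisfy \eqref{absurd}, then \eqref{layer} gives
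\begin{equation}\label{test}
\Big|\int(u^\pm-U)L_K\phi_r\Big|\le Cr^{\beta-1-s}\qquad\mbox{for all }K\in\K .
\end{equation}

Put $R=r^{1/(1+\alpha)}$ and, for a small fixed $\eps>0$,
$$
J(z)=|z|^{-N-2s}\one_{\{|z_N|\le\eps r|z|/R\}},\qquad K_2=K_1+(\Gamma-\gamma)J\in\K .
$$
Let $x\in B_{r/4}(re_N)$ and $J(z)\neq0$. Then $|x'+z'|^{1+\alpha}-|x'|^{1+\alpha}\ge c|z|^{1+\alpha}-Cr^\alpha|z|$. Since $r^\alpha=o(r/R)$, for small $r$ we get
$$
\varrho(x+z)-\varrho(x)\ge r(c\tau^{1+\alpha}-2\eps\tau),\qquad\tau=|z|/R .
$$
Let $b=r/\varrho(x)\in[1/2,2]$. Each ray in the support of $J$ contributes to $L_JU(x)$ at most
$$
U(x)R^{-2s}\int_0^\infty\Big(\big[1+b(c\tau^{1+\alpha}-2\eps\tau)\big]^{s-1}-1\Big)\frac{d\tau}{\tau^{1+2s}} .
$$
The integral converges because $2s<1$. As $\eps\to0$ it tends to a negative limit, uniformly in $b$. We fix $\eps$ so that it is at most $-c$. The directions of these rays have measure comparable to $r/R$, so
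$$
L_JU\le-cr^sR^{-1-2s}=-cr^{\kappa-1-s}\quad\mbox{in }B_{r/4}(re_N).
$$
Together with \eqref{test}, this yields
$$
0\le\int u^-L_{K_2}\phi_r-\int u^+L_{K_1}\phi_r\le-c(\Gamma-\gamma)r^{\kappa-1-s}+Cr^{\beta-1-s},
$$
which is false for small $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba} N. Abatangelo, \emph{Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem{AAN} A. B. Aleksandrov, J. M. Anderson and A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999).

\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert, \emph{On the Dirichlet problem for second-order elliptic integro-differential equations}, Indiana Univ. Math. J. 57 (2008).

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009).

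\bibitem{DQT} G. D\'avila, A. Quaas and E. Topp, \emph{Large harmonic functions for fully nonlinear fractional operators}, arXiv preprint, January 2023.

\bibitem{DPQ} L. M. Del Pezzo and A. Quaas, \emph{Large harmonic functions for the fractional $p$-Laplacian}, arXiv:2612.22168.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-Differential Elliptic Equations}, Birkh\"auser, 2024.

\bibitem{Grubb} G. Grubb, \emph{Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators}, Anal. PDE 7 (2014).

\bibitem{Grube} F. Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem{GR} F. Grube and X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

\bibitem{Nash} J. Nash, \emph{Equilibrium points in $n$-person games}, Proc. Nat. Acad. Sci. USA 36 (1950).

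\bibitem{RS1} X. Ros-Oton and J. Serra, \emph{Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains}, Ann. Mat. Pura Appl. 196 (2017).

\bibitem{RS2} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

\bibitem{RW} X. Ros-Oton and M. Weidner, \emph{Regularity for nonlocal equations with local Neumann boundary conditions}, arXiv:2403.17723.

\bibitem{Smith} W. Smith, \emph{Inner functions in the hyperbolic little Bloch class}, Michigan Math. J. 45 (1998).

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wolff} T. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007).

\end{thebibliography}

\end{document}
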